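\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\sub}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\vect}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Primitive substitutions, separation numbers and amorphic complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the amorphic complexity of every primitive substitution subshift.
For an infinite subshift, it is finite exactly when the spectrum is discrete and
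the substitution multiplies the lengths of legal words by a constant, up to a
bounded error. In that case we obtain a closed formula and the order of growth of
the separation numbers, including a logarithmic factor. Discrete spectrum alone
does not suffice, as we show by an example on three letters. Finally, we prove
that for all primitive substitutions, tameness and nullness are both equivalent
to amorphic complexity at most one.
\end{abstract}

\maketitle

\section{Introduction}

Topological entropy counts orbits which can be told apart at some time. Amorphic
complexity, introduced by Fuhrmann, Gr\"oger and J\"ager \cite{FGJ} for systems
of zero entropy, counts orbits which can be told apart with a given frequency.
For subshifts, both invariants are box dimensions: the first for a Cantor metric
and the second for the Besicovitch pseudometric.

The latter observation is due to Fuhrmann and Gr\"oger \cite{FG}, who applied it
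to primitive substitutions of constant length. They found a closed formula over
two letters. Over any alphabet, they showed that the amorphic complexity of an
infinite subshift lies in $[1,\infty)$ if the spectrum is discrete and is infinite
otherwise. Baake, G\"ahler and Gohlke \cite{BGG} then gave upper and lower bounds,
which agree in many cases, for self-similar tilings with discrete spectrum.
Recently, Gr\"oger and Krawczyk \cite{GK} obtained a closed formula for all
primitive substitutions of constant length. They also proved that in this class
tameness and nullness are equivalent to amorphic complexity at most one, and they
proposed extending this equivalence beyond constant length.

In this article we treat all primitive substitutions. Before stating the results,
we need some terminology.

For $x,x'$ in a subshift $(X,\sigma)$, let $D(x,x')$ be the upper density of
$\{i\geq0:x_i\neq x'_i\}$. The \emph{separation number} $\Sep(\nu)$ is the supremum
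of the cardinalities of subsets of $X$ whose points have mutual $D$-distance at
least $\nu$. The \emph{amorphic complexity} is
\[
 \ac(X)=\lim_{\nu\to0}\frac{\log\Sep(\nu)}{-\log\nu}\in[0,\infty],
\]
provided the limit exists. The general definition involves a second parameter
$\delta$, which for subshifts only rescales $\nu$ by a bounded factor
\cite[Lemma~6.2]{FG}.

Let $\sub\colon A\to A^+$ be a primitive substitution and $\lambda$ the
Perron--Frobenius eigenvalue of its incidence matrix. A word is \emph{legal} if it
occurs in some $\sub^n(b)$ with $b\in A$, and $X_\sub\subseteq A^\Z$ consists of
the sequences all of whose subwords are legal. We call $\sub$ \emph{almost uniform} if
\[
 \sup_{u\text{ legal}}\big|\,|\sub(u)|-\lambda|u|\,\big|<\infty .
\]
Substitutions of constant length and substitutions of Pisot type are almost
uniform. Lemma~\ref{lem:uniform} gives an algebraic characterization.

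Our formula uses the overlaps of Solomyak \cite{Sol}, as do the bounds in \cite{BGG}.
Put $\ell(u)=\lim_n\lambda^{-n}|\sub^n(u)|$. An \emph{overlap} is a triple
$(b,c,h)\in A\times A\times\R$ with $-\ell(c)<h<\ell(b)$. It describes two
intersecting tiles $[0,\ell(b))$ and $[h,h+\ell(c))$. It is a \emph{coincidence}
if $b=c$ and $h=0$, and a \emph{discrepancy} otherwise. Its \emph{children},
counted with multiplicity, are the overlaps among the triples
\[
 \big(b',c',\lambda h+\ell(P')-\ell(P)\big),\qquad
 Pb'\text{ a prefix of }\sub(b),\quad P'c'\text{ a prefix of }\sub(c).
\]
A \emph{return word} is a non-empty word $w$ such that $w$ followed by its first
letter is legal. Given $w$, the \emph{initial} overlaps are those of the form
$(b,c,\ell(u)-\ell(w))$, where $uc$ is legal and starts with $b$ ($u$ may be empty).
Let $\mc O_w$ be the set of discrepancies among the initial overlaps and their
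descendants. For $o,o'\in\mc O_w$, let $\Delta_w(o,o')$ be the number of children
of $o$ equal to $o'$. If the matrix $\Delta_w$ is finite, we write $\rho$ for its
spectral radius and $q+1$ for the largest size of a Jordan block belonging to an
eigenvalue of modulus $\rho$.

The following is our main result. The symbol $\asymp$ means that the ratio of the
two sides is bounded away from $0$ and $\infty$.

\begin{thm}\label{thm:main}
Let $\sub$ be a primitive substitution such that $X_\sub$ is infinite.
\begin{enumerate}[(i)]
\item If $\sub$ is not almost uniform, then $\ac(X_\sub)=\infty$.
\item If $\sub$ is almost uniform, then $\Delta_w$ is finite, $\rho$ and $q$ do not
depend on $w$, and $1\leq\rho\leq\lambda$. If $\rho=\lambda$, the spectrum is not
discrete and $\ac(X_\sub)=\infty$. If $\rho<\lambda$, the spectrum is discrete,
\[
 \ac(X_\sub)=s:=\frac{\log\lambda}{\log\lambda-\log\rho}
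 \qquad\text{and}\qquad
 \Sep(\nu)\asymp\bigg(\frac{\log^q(1/\nu)}{\nu}\bigg)^{s}\quad(\nu\to0).
\]
Moreover, $s\geq\max\{1,d-1\}$, where $d$ is the degree of $\lambda$ over $\Q$.
\end{enumerate}
\end{thm}

In particular, the amorphic complexity always exists. For constant length, the
value of $s$ was found in \cite{GK}. To our knowledge, the order of $\Sep(\nu)$ is
new even there. It shows that $q$ is a further conjugacy invariant, and every
$q\geq0$ occurs, see the end of Section~\ref{sec:overlaps}.

In view of \cite{FG}, one might expect that discrete spectrum always implies finite
amorphic complexity. In Section~\ref{sec:example} we disprove this.

\begin{thm}\label{thm:example}
The subshift of the primitive substitution
\[
 a\mapsto a^{9998}bc,\qquad b\mapsto a^{14850}b^{100},\qquad c\mapsto a^{4950}c^{100}
\]
has discrete spectrum and infinite amorphic complexity.
\end{thm}

At the other end of the scale, Theorem~\ref{thm:main} leads to the extension
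proposed in \cite{GK}. The definitions and the proof are in Section~\ref{sec:tame}.

\begin{thm}\label{thm:tame}
For every primitive substitution $\sub$, the subshift $X_\sub$ is tame if and only
if it is null, if and only if $\ac(X_\sub)\leq1$.
\end{thm}

Thus an infinite $X_\sub$ is never tame when $\lambda$ has degree at least three.
For the Tribonacci substitution, non-tameness has been shown by Sudbery and Yassawi,
as reported in \cite{GK}. Altogether, the trichotomy of \cite{FG} takes the
following form.

\begin{cor}
Let $\sub$ be a primitive substitution.
\begin{enumerate}[(i)]
\item $\ac(X_\sub)=0$ iff $X_\sub$ is finite.
\item $\ac(X_\sub)=1$ iff $X_\sub$ is infinite and tame.
\item $1<\ac(X_\sub)<\infty$ iff $\sub$ is almost uniform and $X_\sub$ has discrete
spectrum but is not tame.
\item $\ac(X_\sub)=\infty$ in all other cases.
\end{enumerate}
\end{cor}

Unless it has constant length, a substitution need not act on the Besicovitch space,
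so we cannot use the iterated function systems of \cite{FG}. Instead, we study the
distance between a point and its translates. The main tool is
Lemma~\ref{lem:compare}: up to a constant factor, no integer is a better almost
period than a return time of slightly larger size.

\section{Notation and almost uniform substitutions}\label{sec:notation}

Throughout, $\sub$ is primitive with incidence matrix $M$, and $X=X_\sub$ is infinite.
We refer to \cite{Que} for background. The subshift is minimal and has a unique
invariant probability measure $\mu$. We fix $y\in X$ and $p\geq1$ with $\sub^p(y)=y$,
put $a=y_0$, and choose $\kappa\in(0,1)$ with
\[
 \kappa\lambda^n\leq|\sub^n(b)|\leq\kappa^{-1}\lambda^n\qquad(b\in A,\ n\geq0).
\]
The function $\ell$ is additive under concatenation, is positive on letters, takes
values in $\Q(\lambda)$ and satisfies $\ell\circ\sub=\lambda\ell$. We define
$\tau_i$ for $i\in\Z$ by $\tau_0=0$ and $\tau_{i+1}-\tau_i=\ell(y_i)$. If $w$ is a
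return word, then so is $\sub(w)$, and we write $m_n(w)=|\sub^n(w)|$. The letter $C$
denotes constants which may change from line to line, and $\lesssim$ denotes an
inequality up to a constant factor.

For $m\in\Z$, let
\[
 \|m\|=\mu\{x\in X:x_0\neq x_m\}.
\]
By unique ergodicity, $\|m\|=D(x,\sigma^mx)$ for all $x\in X$. The function $\|\cdot\|$
is symmetric and subadditive, and it is positive away from $0$. Looking at
$y,\sigma y,\ldots,\sigma^{L-1}y$, we see that
\begin{equation}\label{eq:sep}
 \Sep(\nu)\geq L\quad\text{if }\|m\|\geq\nu\text{ for all }0<m<L.
\end{equation}

\begin{prop}\label{prop:discrete}
The following are equivalent: $X$ has discrete spectrum; $D$ is continuous on
$X\times X$; all separation numbers are finite; $(\Z,\|\cdot\|)$ is totally bounded.
\end{prop}
\begin{proof}
The first three are equivalent by \cite[Corollary~5.2 and Proposition~6.8]{FG}, and
the third implies the fourth. The indicator function $f$ of a cylinder of length $L$
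satisfies $\int|f\circ\sigma^m-f|^2d\mu\leq L\|m\|$. So the fourth condition implies
that each such $f$ has precompact orbit in $L^2(\mu)$, which gives discrete spectrum.
\end{proof}

We need a variant of the expansion of Dumont and Thomas \cite{DT}. Let $u$ be a
non-empty prefix of $y_{[0,\infty)}$ which is followed by $a$. Let $u'$ be the longest
prefix followed by $a$ with $|\sub^p(u')|\leq|u|$. Then $|u'|<|u|$ and $u=\sub^p(u')w$,
where $w$ is empty or a return word. The length of $w$ is bounded, since $a$ occurs
with bounded gaps. By induction, there is a finite set $\mc W$, consisting of return
words and the empty word, such that every prefix followed by $a$ has the form
\begin{equation}\label{eq:DT}
 u=\sub^{pJ}(w_J)\cdots\sub^p(w_1)w_0,\qquad w_j\in\mc W.
\end{equation}
Every legal word occurs in $y_{[0,\infty)}$. Hence, for each additive function
$\varphi$ on words and each legal $u$, there is a finite sum
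\begin{equation}\label{eq:additive}
 \varphi(u)=\sum_{j\geq0}\big(\varphi(\sub^{pj}(w_j))-\varphi(\sub^{pj}(w'_j))\big)+e,
 \qquad w_j,w_j'\in\mc W,
\end{equation}
where $e$ lies in a finite set depending only on $\varphi$.

The next lemma is close to known results on balances \cite{Ada} and on changes of tile
lengths \cite{CS}. For integer $\lambda$, compare also the criterion for automaticity
in \cite{KM}. We count the integers greater than one as Pisot numbers.

\begin{lem}\label{lem:uniform}
Let $\sum_{j=0}^dp_jt^j$ be the minimal polynomial of $\lambda$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\sub$ is almost uniform.
\item $\ell(u)-|u|$ is bounded on legal words.
\item $\lambda$ is a Pisot number, and each return word $w$ satisfies
$\sum_jp_jm_{n+j}(w)=0$ for all large $n$.
\end{enumerate}
In this case, $m_n(w)-\lambda^n\ell(w)\to0$ for each return word $w$, and there is a
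continuous $g\colon X\to\R$ with
\begin{equation}\label{eq:g}
 \ell(x_{[i,j)})=j-i+g(\sigma^jx)-g(\sigma^ix)\qquad(x\in X,\ i\leq j).
\end{equation}
\end{lem}
\begin{proof}
Summing the differences of the sequence $\lambda^{-n}|\sub^n(u)|$ shows that (i)
implies (ii). The converse follows from $\ell\circ\sub=\lambda\ell$.

Assume (ii). The Gottschalk--Hedlund theorem yields $g$. Let $w$ be a return word with
first letter $b$. Take an occurrence of $\sub^n(wb)$ in $y$, and let $i$ be the middle
position of its prefix $\sub^n(b)$. For $j=i+m_n(w)$ we have
$\ell(y_{[i,j)})=\lambda^n\ell(w)$, and the distance between $\sigma^iy$ and $\sigma^jy$
tends to $0$ as $n\to\infty$. So $m_n(w)-\lambda^n\ell(w)\to0$ by \eqref{eq:g}. An
algebraic number $\lambda>1$ such that $\xi\lambda^n\to0$ modulo one for some $\xi\neq0$
is a Pisot number \cite[Chapter~VIII]{Cas}. Also, the integers $\sum_jp_jm_{n+j}(w)$
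tend to $0$. This proves (iii).

If (iii) holds, then $m_n(w)-\lambda^n\ell(w)$ decays exponentially, and (ii) follows
from \eqref{eq:additive} with $\varphi(u)=\ell(u)-|u|$.
\end{proof}

\section{Return times and infinite amorphic complexity}\label{sec:infinite}

We start with the comparison announced in the introduction. As in the Fine--Wilf
theorem, one period is used to propagate another.

\begin{lem}\label{lem:compare}
For each return word $w$ and each $c>0$ there is $K$ such that
\[
 \|m_n(w)\|\leq K\|m\|\qquad\text{whenever } c\lambda^n\leq m\leq\kappa\lambda^n.
\]
\end{lem}
\begin{proof}
Let $b$ be the first letter of $w$, and put $m'=m_n(w)$. Since $y\in\sub^n(X)$, the word
$\sub^n(wb)$ occurs in $y$ with gaps at most $C\lambda^n$. Each occurrence provides
$|\sub^n(b)|\geq m$ consecutive positions $i$ with $y_i=y_{i+m'}$. Hence there is $J$,
depending only on $w$ and $c$, such that every $i$ admits $0\leq j\leq J$ with
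$y_{i+jm}=y_{i+jm+m'}$. If $y_i\neq y_{i+m'}$, then for some $0\leq l<J$ we must have
\[
 y_{i+lm}\neq y_{i+(l+1)m}\qquad\text{or}\qquad y_{i+m'+lm}\neq y_{i+m'+(l+1)m}.
\]
Taking densities gives $\|m'\|\leq2J\|m\|$.
\end{proof}

If $\sub$ is not almost uniform, there are integer combinations of return times which
are non-zero but much smaller than their terms. Together with Lemma~\ref{lem:compare},
this prevents $\|m\|$ from being small. By \eqref{eq:sep}, the next statement proves
Theorem~\ref{thm:main}(i).

\begin{prop}\label{prop:slow}
If $\sub$ is not almost uniform, then $\inf_{m\geq1}m^\eps\|m\|>0$ for all $\eps>0$.
\end{prop}
\begin{proof}
One of the two conditions in Lemma~\ref{lem:uniform}(iii) fails.

First, suppose that $h_n=\sum_jp_jm_{n+j}(w)$ is not eventually zero for some return word
$w$. As $\lambda$ is a simple and strictly dominant eigenvalue of $M$, there is
$\gamma\in(0,1)$ with $h_n=o(\lambda^{\gamma n})$. By the Cayley--Hamilton theorem,
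$(h_n)$ cannot have $\#A$ consecutive zeros. Given a large $m$, let $n$ be minimal with
$m\leq\kappa\lambda^n$, and pick $0\leq j<\#A$ with $m'=|h_{n+j}|\neq0$. Then
$m'\leq m^\gamma$. Subadditivity and Lemma~\ref{lem:compare} give $\|m'\|\leq C\|m\|$.
After $O(\log\log m)$ repetitions we reach a fixed finite set of positive integers.
Thus $\|m\|\gtrsim(\log m)^{-C}$.

Second, suppose that $\lambda$ is not a Pisot number, and let $H=\lceil\lambda\rceil$.
By a theorem of Feng \cite{Fen}, the values at $\lambda$ of the polynomials with
coefficients in $\{0,\pm1,\ldots,\pm H\}$ are then dense in $\R$. Fix a return word $w$
and put, for large $n$,
\[
 e_n=\min\{\|m\|:\kappa\lambda^{n-1}/2\leq m\leq\kappa\lambda^n\}.
\]
Passing from $m$ to its least multiple which is at least $\kappa\lambda^n/2$ shows
$e_{n+1}\leq He_n$. By Lemma~\ref{lem:compare}, $\|m_n(w)\|\leq Ke_n$ for some $K$.

Let $\beta\in(0,1)$. Choose $r\geq1$ with $HK\beta^r\leq1-\beta$, and then integers
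$c_r,\ldots,c_J$ of modulus at most $H$ with
$\kappa/2<\ell(w)\sum_{j=r}^Jc_j\lambda^j<\kappa$. For large $n$, the integer
$\sum_jc_jm_{n+j}(w)$ lies between $\kappa\lambda^n/2$ and $\kappa\lambda^n$. Hence
$e_n\leq HK\sum_{j=r}^Je_{n+j}$, and therefore
\[
 \beta^{-n}e_n\leq\max_{r\leq j\leq J}\beta^{-(n+j)}e_{n+j}.
\]
So $\beta^{-n}e_n$ is non-decreasing along a sequence with gaps at most $J$. Since
$e_{n+1}\leq He_n$, it is bounded away from zero for all large $n$. As $\beta<1$ was
arbitrary, the statement follows.
\end{proof}

\section{Overlaps and the growth of separation numbers}\label{sec:overlaps}

In this section, $\sub$ is almost uniform. For a finite set $\Xi\subseteq\Q(\lambda)$
containing $0$, let $\Lambda_\Xi$ be the set of finite sums $\sum_{n\geq0}\xi_n\lambda^n$
with $\xi_n\in\Xi$. These numbers have a common denominator. As $\lambda$ is Pisot, their
images under the non-identical embeddings of $\Q(\lambda)$ are bounded. Therefore
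$\Lambda_\Xi$ has only finitely many points in each bounded interval, a fact going back
to \cite{Gar}. By \eqref{eq:additive}, the set
\[
 \Lambda=\{\ell(u):u\text{ legal or empty}\}
\]
lies in some $\Lambda_\Xi$. So does any sum or difference of finitely many such sets.
We fix $\delta\in(0,1/2)$ with $(\Lambda-\Lambda)\cap(-2\delta,2\delta)=\{0\}$, and $R\in\N$
such that $|g(x)-g(x')|<\delta$ whenever $x,x'$ agree on $[-R,R]$.

Each $x\in X$ gives a tiling of $\R$ whose $i$-th tile has label $x_i$ and length
$\ell(x_i)$, with the $0$-th tile starting at $0$. For $t\in\R$, a \emph{$t$-overlap} of
$x$ is a pair of intersecting tiles, the first from this tiling and the second from its
translate by $-t$. The corresponding triple is its \emph{type}. The $\lambda t$-overlaps
of $\sub(x)$ are exactly the children of the $t$-overlaps of $x$. Children of coincidences
are coincidences.

For a return word $w$, the types of the $\ell(w)$-overlaps of any $x\in X$ are the initial
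overlaps. So every $(b,c,h)\in\mc O_w$ is the type of an $\ell(\sub^n(w))$-overlap for some
$n$, and $h\in\Lambda-\Lambda$. It follows that $\bigcup_w\mc O_w$ is finite.

We next relate tilings to sequences. Call $i\in\Z$ \emph{$t$-matched} if there is $j$ with
$y_j=y_i$ and $\tau_j=\tau_i+t$, and \emph{$t$-unmatched} otherwise.

\begin{lem}\label{lem:transfer}
Let $t\in\Lambda\cup(-\Lambda)$ and $m\in\Z$ satisfy $|t-m|<\delta$. Then every $i$ with
$y_i\neq y_{i+m}$ is within distance $R$ of a $t$-unmatched integer, and vice versa.
\end{lem}
\begin{proof}
Suppose $y$ and $\sigma^my$ agree on $[i-R,i+R]$. By \eqref{eq:g}, the number
$\tau_{i+m}-\tau_i-t\in\Lambda-\Lambda$ has modulus less than $2\delta$. So it vanishes,
and $i$ is $t$-matched.

Conversely, suppose all of $[i-R,i+R]$ is $t$-matched, and let $\tau_j=\tau_i+t$.
Consecutive tiles are matched with consecutive tiles, so $\sigma^iy$ and $\sigma^jy$ agree
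on $[-R,R]$. Now \eqref{eq:g} gives $|t-(j-i)|<\delta$. Thus $j=i+m$ and $y_i=y_{i+m}$.
\end{proof}

\begin{prop}\label{prop:rate}
We have $\|m_n(w)\|\asymp\eps_n:=n^q(\rho/\lambda)^n$. Further, $1\leq\rho\leq\lambda$, and
$\rho$ and $q$ are independent of $w$.
\end{prop}
\begin{proof}
Put $t=\lambda^n\ell(w)$. By Lemmas~\ref{lem:uniform} and~\ref{lem:transfer}, for large $n$
the number $\|m_n(w)\|$ is comparable to the density of the $t$-unmatched integers. If $i$
is matched, the $i$-th tile is the first member of a single $t$-overlap, which is a
coincidence. If not, it is the first member of at least one and of boundedly many
$t$-overlaps, all of which are discrepancies.

Write $y=\sub^n(x)$ with $x\in X$. Each initial overlap occurs among the $\ell(w)$-overlaps
of $x$ with gaps bounded independently of $x$. Hence $\|m_n(w)\|\asymp\lambda^{-n}N_n$,
where $N_n$ counts the discrepancies among the $n$-th generation descendants of the initial
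overlaps. Since $\|m_n(w)\|>0$, the integer matrix $\Delta_w$ is not nilpotent, so $\rho\geq1$.

Clearly, $N_n$ is at most the sum of the entries of $\Delta_w^n$. Conversely, every element
of $\mc O_w$ descends from an initial overlap in some generation $j\leq\#\mc O_w$. So its row
sum in $\Delta_w^n$ is at most $N_{n+j}\leq CN_n$. The Jordan form now gives
$N_n\asymp n^q\rho^n$, and $\|\cdot\|\leq1$ gives $\rho\leq\lambda$.

If $w'$ is another return word, Lemma~\ref{lem:compare} yields
$\|m_{n+r}(w)\|\lesssim\|m_n(w')\|$ for some fixed $r$. By symmetry, $w$ and $w'$ have the
same $\rho$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Lemma~\ref{lem:compare} and Proposition~\ref{prop:rate} show that
\begin{equation}\label{eq:lower}
 \|m\|\gtrsim\eps_n\qquad(\kappa\lambda^{n-1}<m\leq\kappa\lambda^n).
\end{equation}
If $\rho=\lambda$, then $\inf_{m\neq0}\|m\|>0$. So $\Sep(\nu)=\infty$ for small $\nu$, and
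the spectrum is not discrete.

Let $\rho<\lambda$. Then $\eps_{n+1}/\eps_n\to\rho/\lambda<1$, so \eqref{eq:lower} extends
to all $0<m\leq\kappa\lambda^n$. By \eqref{eq:sep}, $\Sep(\eps_n/C)\gtrsim\lambda^n$.

For the upper bound, let $n$ be a multiple of $p$. Since $y=\sub^n(y)$, every $i\geq0$ can be
written as $i=|\sub^n(u)|+j$, where $0\leq j\leq C\lambda^n$ and $u$ is a prefix of
$y_{[0,\infty)}$ followed by $a$. By \eqref{eq:DT} and Proposition~\ref{prop:rate},
\[
 \|i-j\|\lesssim\sum_{k\geq0}\eps_{n+pk}\lesssim\eps_n.
\]
So $\N$ is covered by $O(\lambda^n)$ balls of radius $C\eps_n$. By
Proposition~\ref{prop:discrete}, the spectrum is discrete and $D$ is continuous. The forward
orbit of $y$ is then $D$-dense in $X$, and we obtain $\Sep(C\eps_n)\lesssim\lambda^n$.

Together, the two bounds give $\Sep(\nu)\asymp\lambda^n$ for $\eps_{n+1}\leq\nu\leq\eps_n$.
As $\lambda^n=(n^q/\eps_n)^s$ and $n\asymp\log(1/\nu)$, this is the asserted order of growth.

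It remains to bound $s$ from below. We have $s\geq1$ since $\rho\geq1$. For $H\in\N$, the
pigeonhole principle gives integers $c_0,\ldots,c_{d-1}$ of modulus at most $H$ with
$0<|\sum_jc_j\lambda^j|\lesssim H^{1-d}$. Put $h_n=\sum_jc_jm_{n+j}(w)$. Estimate
\eqref{eq:lower} says that $\|m\|\gtrsim m^{-1/s}\log^qm$. So, for large $n$,
\[
 H^{(d-1)/s}\eps_n\lesssim\|h_n\|\lesssim H\eps_n,
\]
with constants independent of $H$. Hence $s\geq d-1$.
\end{proof}

For constant length, $\ell(u)=|u|$ and the overlaps in $\mc O_w$ are pairs of distinct letters.
Over two letters, all row sums of $\Delta_w$ equal the number of positions where $\sub(0)$ and
$\sub(1)$ differ, and we recover \cite[Theorem~1.1]{FG}.

To see that the logarithmic factor occurs, let $q\geq0$, $A=\{0,\ldots,q+1\}$ and
\[
 \sub(i)=0\,1\cdots(q+1)\;i\;i^-,\qquad i^-=\max\{i-1,0\}.
\]
For $i<j$, the words $\sub^n(i)$ and $\sub^n(j)$ differ in $\sum_{k<j}\binom nk$ positions. In
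particular, arbitrarily long legal words differ in exactly one position, so $X_\sub$ is infinite.
With $w=0$ we find $N_n\asymp n^q$, and thus $\Sep(\nu)\asymp\nu^{-1}\log^q(1/\nu)$. Conjugacies
are bi-Lipschitz for $D$ \cite[Lemma~6.6]{FG}. So these subshifts are pairwise non-conjugate,
although all have amorphic complexity one.

\section{Discrete spectrum and infinite amorphic complexity}\label{sec:example}

Let $\sub$ be the substitution of Theorem~\ref{thm:example}. Put $N=100$, and let $\chi$ be the
additive function with $\chi(a)=0$, $\chi(b)=1$ and $\chi(c)=-1$. By induction,
\begin{equation}\label{eq:lengths}
 \chi(\sub^n(u))=N^n\chi(u),\qquad|\sub^n(u)|=N^{2n}|u|+\tfrac12(N^{2n}-N^n)\chi(u).
\end{equation}
Thus $\lambda=N^2$. The function $\chi$ is unbounded on legal words and vanishes on $\sub^n(a)$.
Hence $\sub$ is not almost uniform and $X$ is not periodic. By Theorem~\ref{thm:main}(i),
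$\ac(X)=\infty$.

To prove that the spectrum is discrete, we bound the disagreement at one level of the substitution
by the disagreement at levels up to twice as high. The mechanism resembles endogeny of recursive
tree processes \cite{AB}.

Take $y=\sub(y)$ with $y_0=a$. The identity $y=\sub^n(y)$ divides the non-negative integers into
\emph{$n$-blocks}, whose lengths lie between $\lambda^n/2$ and $3\lambda^n/2$. Suppose $i\geq0$ lies
in the $n$-block coming from the letter $y_{k_n}$. Then $y_{[0,k_n)}=\sub(y_{[0,k_{n+1})})P_n$ for a
proper prefix $P_n$ of $\sub(y_{k_{n+1}})$. We set
\[
 \beta_n(i)=\chi(P_n)\in(-N,N),\qquad\psi_n(i)=(y_{k_n},\beta_n(i)).
\]
Note that $\beta_n(i)=0$ if $y_{k_n}=a$. By \eqref{eq:lengths}, the $n$-block containing $i$ starts at
\begin{equation}\label{eq:start}
 \lambda^nk_n+\tfrac12(\lambda^n-N^n)\sum_{j\geq n}N^{j-n}\beta_j(i).
\end{equation}
Fix $m>0$. Let $Z_n=\{i\geq0:\psi_n(i)\neq\psi_n(i+m)\}$, and let $z_n$ be its upper density.

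\begin{lem}\label{lem:contract}
If $n\geq1$ and $\lambda^n$ divides $m$, then $z_{n-1}\leq0.96\max_{n\leq j\leq2n}z_j$.
\end{lem}
\begin{proof}
Call $i\in Z_{n-1}$ \emph{bad} if $\psi_{n-1}(i)\neq(a,0)$. Let $I$ be an $n$-block and $i_0$ a middle
position of $I$. Let $I'$ be the $n$-block containing $i_0+m$, translated by $-m$. Then
$\#(I\cap I')\geq\lambda^n/4$, and for $j\geq n$ we have $I\cap I'\subseteq Z_j$ as soon as $i_0\in Z_j$.
Put $\omega_n=1/N$ and $\omega_j=\min\{1/N,N^{j+2-2n}\}$ for $n<j\leq2n$, so that $\sum_j\omega_j\leq6/N$.
We claim that
\begin{equation}\label{eq:bad}
 \#\{i\in I:i\text{ is bad}\}\leq8\sum_{j=n}^{2n}\omega_j\,\#(I\cap Z_j).
\end{equation}
The image of a letter contains at most $N$ letters other than $a$. So the left-hand side is at most
$2\lambda^n/N$, which proves \eqref{eq:bad} if $i_0\in Z_j$ for some $j$ with $\omega_j=1/N$.

Otherwise, $i_0\notin Z_n$. Then the two blocks come from the same letter, and $I'=I+h$ with
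$|h|\leq3\lambda^n/4$. Since $N$ is even and $\beta_n(i_0)=\beta_n(i_0+m)$, formula \eqref{eq:start} gives
\[
 h\equiv\frac12\sum_{j=n+1}^{2n}N^j\big(\beta_j(i_0)-\beta_j(i_0+m)\big)\pmod{\lambda^n}.
\]
On $I$, the function $\psi_{n-1}$ is a step function with at most $N+1$ pieces. Its translate by $h$ is the
function $\psi_{n-1}(\,\cdot+m)$ on $I'$. Hence $\#(I\cap Z_{n-1})\leq(N+1)|h|$. If $i_0$ lies in none of
$Z_{n+1},\ldots,Z_{2n}$, then $h=0$ and we are done. If not, let $j\leq2n$ be maximal with $i_0\in Z_j$.
As $\omega_j<1/N$, we have $j\leq2n-4$. The right-hand side of the congruence has modulus at most
$N^{j+1}<\lambda^n/4$, so it equals $h$. Thus $\#(I\cap Z_{n-1})\leq2N^{j+2}=2\omega_j\lambda^n$, and
\eqref{eq:bad} follows.

Summing over $I$, the bad integers have upper density at most $(48/N)\max_{n\leq j\leq2n}z_j$. Every other
$i\in Z_{n-1}$ satisfies $\psi_{n-1}(i+m)\neq(a,0)$. These integers obey the same bound, by exchanging the
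roles of $i$ and $i+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Suppose $\lambda^{2^r}$ divides $m$. Starting from $z_0$, the indices reached after $k$ applications of
Lemma~\ref{lem:contract} are at most $2^{k+1}-2$. So we may apply it $r$ times, and
$\|m\|\leq z_0\leq0.96^r$. Hence $(\Z,\|\cdot\|)$ is totally bounded, and the spectrum is discrete by
Proposition~\ref{prop:discrete}.
\end{proof}

\section{Tameness, nullness and amorphic complexity one}\label{sec:tame}

A subshift is \emph{tame} if every sequence of powers of $\sigma$ has a pointwise convergent subsequence.
It is \emph{null} if its topological sequence entropy vanishes along every sequence. Null systems are tame;
see \cite{KL} for this and for equivalent definitions. Finite subshifts are null and have amorphic
complexity zero. So Theorem~\ref{thm:tame} follows from Propositions~\ref{prop:tame} and~\ref{prop:null} below.

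We use Moss\'e's recognizability theorem \cite{Mos}: each $x\in X$ can be written uniquely as
$\sigma^j\sub^n(z)$ with $z\in X$ and $0\leq j<|\sub^n(z_0)|$, and $(z,j)$ depends continuously on $x$. This
divides $\Z$ into the \emph{$n$-blocks} of $x$, which are labelled by the letters of $z$. A \emph{common
$n$-block} of $x$ and $x'$ is an $n$-block of both, with the same label. Applying the case $n=1$ repeatedly,
and losing boundedly many blocks at each level, one sees that every interval of length $C\lambda^n$ on which
$x$ and $x'$ agree contains a common $n$-block.

\subsection{Recurrent pairs and tameness}

Call a pair $(x,x')\in X\times X$ \emph{recurrent} if it is a limit of pairs $(\sigma^ix,\sigma^ix')$ with
$|i|\to\infty$. Call it \emph{porous} if there is $K\in\N$ such that for every $L\in\N$, the sequences $x$ and
$x'$ agree on $L$ consecutive positions in $[-KL,KL]$.

\begin{lem}\label{lem:pair}
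If there is a recurrent porous pair with $x\neq x'$, then $X$ is not tame.
\end{lem}
\begin{proof}
We may assume $x_0\neq x_0'$. We choose integers $d_n,t_n$ inductively and write
$S_n=\{\sum_{j\leq n}\omega_jd_j:\omega_j\in\{0,1\}\}$, with $S_0=\{0\}$. By recurrence, take $d_n$ with
$|d_n|>\sum_{j<n}|d_j|$ such that $\sigma^{d_n}$ changes neither $x$ nor $x'$ on $S_{n-1}$ and on the sets
$t_j+S_{n-1}$, $j<n$. Then $x$ and $x'$ differ at every point of $S_n$.

By porosity, they agree on $S_{n-1}+kd_n$ for some $|k|\leq3K$. So for each $i\in S_{n-1}$, one of $x,x'$
takes different values at $i+ld_n$ and $i+(l+1)d_n$ for some $-3K\leq l<3K$. Hence there are $t_n$ and
$z\in\{x,x'\}$ such that $z_{t_n+i}\neq z_{t_n+i+d_n}$ for a proportion at least $1/(12K)$ of all
$i\in S_{n-1}$. By symmetry, we may assume that $z=x$ for all $n$ in an infinite set $E$.

For $\omega\in\{0,1\}^\N$, let $x(\omega)$ be a limit point of $\sigma^{\omega_1d_1+\cdots+\omega_nd_n}x$.
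By construction,
\[
 F_n(\omega):=x(\omega)_{t_n}=x_{t_n+\omega_1d_1+\cdots+\omega_nd_n}.
\]
Let $\omega$ be given by fair coin tosses. For $n\in E$, flipping $\omega_n$ changes $F_n$ with probability at
least $1/(12K)$, and it does not change $F_j$ for $j<n$. So $F_j\neq F_n$ with probability at least $1/(24K)$.
By dominated convergence, no subsequence of $(\sigma^{t_n})_{n\in E}$ converges pointwise.
\end{proof}

If $X$ is tame, dominated convergence shows that every sequence of integers has a subsequence which is Cauchy
for $\|\cdot\|$. So the spectrum is discrete. By Theorem~\ref{thm:example}, this alone does not make $\sub$
almost uniform, and we need a further argument.

For the next two lemmas, assume that the spectrum is discrete. Replacing $\sub$ by a power, assume also that no
quotient of two distinct non-zero eigenvalues of $M$ is a root of unity. For a word $u$, let $\vect u$ be the
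sequence $(|\sub^k(u)|)_{k\geq\#A}$. These sequences generate a discrete subgroup of a finite-dimensional real
vector space. The shift $S$ acts on this space, with $S\vect u=\vect{\sub(u)}$. Let $W$ be the $S$-invariant
subspace spanned by the $\vect w$ with $w$ a return word.

\begin{lem}\label{lem:hyperbolic}
$S|_W$ has no eigenvalue of modulus one.
\end{lem}
\begin{proof}
Suppose $\theta$ is such an eigenvalue. Then $(\theta^k)_k=\sum_ic_i\vect{w_i}$ for finitely many return words
$w_i$ and $c_i\in\Q(\theta)$. Since $\theta^{-1}=\bar\theta$, the algebraic integer $\theta$ is a unit. So
$\mathfrak a=\sum_ic_i\Z[\theta]$ is invariant under multiplication by $\theta^{\pm1}$.

Let $\exp(2\pi\mathrm i\alpha)$ be an eigenvalue of $(X,\sigma)$. It has a continuous eigenfunction \cite{Hos}.
Evaluating it at the two nearby points from the proof of Lemma~\ref{lem:uniform} gives
$\alpha m_k(w_i)=n_{i,k}+o(1)$ with $n_{i,k}\in\Z$. The numbers $\zeta_k=\sum_ic_in_{i,k}\in\mathfrak a$ then
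satisfy $\iota(\zeta_k)=\alpha\,\iota(\theta)^k+o(1)$ for every complex embedding $\iota$ of $\Q(\theta)$. Thus
$\zeta_{k+1}-\theta\zeta_k\in\mathfrak a$ tends to zero in all embeddings and so vanishes for large $k$. This means
that eventually $\zeta_k=\zeta\theta^k$ with $\zeta\in\mathfrak a$, and $\iota(\zeta)=\alpha$ whenever
$|\iota(\theta)|\geq1$.

In particular, $\zeta=\alpha$ is real, so it is fixed by the automorphism $\theta\mapsto\theta^{-1}$. Composing with
this automorphism gives $\iota(\zeta)=\alpha$ for the remaining embeddings too. Hence $\alpha$ lies in the cyclic
group $\mathfrak a\cap\Q$. So $(X,\sigma)$ has finitely many eigenvalues, which is impossible for a non-atomic
ergodic measure with discrete spectrum.
\end{proof}

Given a pair $(x,x')$, we divide $\{i:x_i=x_i'\}$ into \emph{classes} by declaring $i\leq j$ equivalent if
$\vect{x_{[i,j)}}=\vect{x'_{[i,j)}}$. Each interval of agreement lies in one class.

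\begin{lem}\label{lem:classes}
The following hold uniformly for all pairs $(x,x')\in X\times X$.
\begin{enumerate}[(i)]
\item For each $K$ and all large $n$, any two common $n$-blocks at distance at most $K\lambda^n$ lie in the same class.
\item There is $r\geq1$ with the following property. If $n\geq2r$ and a class $\mc C$ contains a common $n$-block,
then every $n$-block of $x$ which meets $\mc C$ contains a common $(n-r)$-block lying in $\mc C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Between the left endpoints of the two blocks, $x$ and $x'$ read $\sub^n(u)$ and $\sub^n(u')$, with $u,u'$ from a
finite set depending on $K$. The sequence $|\sub^k(u)|-|\sub^k(u')|$, $k\geq\#A$, is a non-degenerate linear recurrence.
By the Skolem--Mahler--Lech theorem \cite[Section~2.1]{EPSW}, it vanishes identically or has finitely many zeros. Since
it vanishes at $k=n$, the first alternative holds if $n$ is large.

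(ii) Shift so that a common $n$-block in $\mc C$ starts at $0$, and let $i\in\mc C$. For $j\leq n$, let $b_j,c_j$ be the
labels of the $j$-blocks of $x,x'$ containing $i$. Let $u_j,u_j'$ be the words of labels of the $j$-blocks between $0$ and
the left endpoints of these two blocks. Put $v_j=\vect{u_j}-\vect{u_j'}$, with the opposite sign if $i<0$. Then $b_0=c_0$,
$v_0=0$ and
\begin{equation}\label{eq:step}
 v_{j-1}=Sv_j+\vect P-\vect{P'},
\end{equation}
where $Pb_{j-1}$ and $P'c_{j-1}$ are prefixes of $\sub(b_j)$ and $\sub(c_j)$.

By Lemma~\ref{lem:hyperbolic}, $W$ is the sum of a contracting and an expanding subspace. By \eqref{eq:additive}, $v_j$ is
at bounded distance from some $\tilde v_j\in W$ with bounded contracting component. As $\tilde v_0$ and
$\tilde v_{j-1}-S\tilde v_j$ are bounded, the expanding component is bounded as well. So the triples $(b_j,c_j,v_j)$ lie in a
finite set depending only on $\sub$. Let $r$ exceed both its cardinality and $\#A$.

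Deleting loops, we get from $(b_n,c_n,v_n)$ to a triple $(b,b,0)$ in at most $r$ steps of the form \eqref{eq:step}. Adding
steps with empty $P$ and $P'$, we make it exactly $r$ steps. These select one $(n-r)$-block inside each of the two $n$-blocks
containing $i$. The selected blocks have equal labels and vector $v=0$. Since $n-r\geq\#A$, they start at the same position,
and they lie in $\mc C$.
\end{proof}

The last step of the next proof follows an idea from the work of Fuhrmann, Kellendonk and Yassawi on Toeplitz subshifts
\cite{FKY}: two cycles through one vertex obstruct tameness.

\begin{prop}\label{prop:tame}
If $X$ is tame, then $\ac(X)=1$.
\end{prop}
\begin{proof}
The spectrum is discrete, and we pass to a power of $\sub$ as above. The set $\mc R=\{(x,x'):D(x,x')=0\}$ is closed and
invariant. For a pair in $\mc R$ and given $L$, every sufficiently long interval contains $L$ consecutive positions of
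agreement. Otherwise some limit pair in $\mc R$ would have $D\geq1/L$.

\emph{Step 1: edges.} Let $r$ be as in Lemma~\ref{lem:classes} and $k\geq2r$. Call $i$ a \emph{$k$-edge} of a class $\mc C$ if,
for all $2r\leq n\leq k$, it lies in the union of two adjacent $n$-blocks of $x$, one of which misses $\mc C$, while the other
contains a common $(n-r)$-block lying in $\mc C$.

If $\mc C$ contains a common $k$-block and misses some $k$-block of $x$, then it has a $k$-edge. Indeed, there are two adjacent
$k$-blocks exactly one of which meets $\mc C$. Their union contains two adjacent $(k-1)$-blocks with the same property, and so on.
Lemma~\ref{lem:classes}(ii) supplies the common blocks.

Let $E_k$ be the set of pairs for which $0$ is a $k$-edge of some class. This condition involves finitely many coordinates, so the
$E_k$ form a decreasing sequence of compact sets.

\emph{Step 2: the set $\mc Q=\mc R\cap\bigcap_kE_k$ is empty.} Let $(x,x')\in\mc Q$. Only finitely many classes meet a bounded
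interval, so $0$ is a $k$-edge of one class $\mc C$ for all $k$. This class misses arbitrarily long intervals. Hence for each $k$
another class $\mc C_k$ contains a common $k$-block. As $\mc C$ also contains a common $k$-block, $\mc C_k$ has a $k$-edge $i_k$.
There are common $(k-r)$-blocks of $\mc C$ and $\mc C_k$ within $C\lambda^k$ of $0$ and $i_k$, respectively. So
Lemma~\ref{lem:classes}(i) forces $|i_k|\to\infty$. All limit points of $(\sigma^{i_k}x,\sigma^{i_k}x')$ lie in $\mc Q$. Thus the
limit set of $(x,x')$, taken for $|i|\to\infty$, meets $\mc Q$.

By Zorn's lemma, there is a smallest, in the sense of inclusion-minimal, closed invariant set $Y$ meeting $\mc Q$. The limit set of
a pair in $Y\cap\mc Q$ then equals $Y$, so this pair is recurrent. Like every pair in $\mc Q$, it is porous and off the diagonal.
This contradicts Lemma~\ref{lem:pair}.

\emph{Step 3: $\sub$ is almost uniform.} By Step~2 and compactness, $D$ is bounded away from zero on some $E_k$. Fix a return word
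$w$. The pair $(y,\sigma^{m_N(w)}y)$ has a common $N$-block, in a class $\mc C$, say. Since $D$ is continuous and invariant,
$\|m_N(w)\|\to0$. So for large $N$ this pair has no $k$-edges, and $\mc C$ meets all $k$-blocks of $y$. By
Lemma~\ref{lem:classes}(ii), each $n$-block with $k\leq n\leq N$ contains a common $(n-r)$-block. Therefore
\[
 \|m_N(w)\|\leq(1-\kappa^2\lambda^{-r})^{\lfloor(N-k)/r\rfloor}.
\]
By Proposition~\ref{prop:slow}, $\sub$ is almost uniform. As the spectrum is discrete, $\rho<\lambda$.

\emph{Step 4: $\rho=1$.} Otherwise, some $o\in\mc O_w$ has at least four descendants of type $o$ in some generation $l$. Choose two
which are neither the leftmost nor the rightmost. Place the tiles of $o$ so that the first chosen descendant is this very pair of
tiles. Iterating $\sub^l$ then gives increasing patches which exhaust two distinct tilings of $\R$, with label sequences
$x,x'\in X$. Because of the second descendant, every bounded part of this pair of tilings reappears arbitrarily far away. Since
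$\rho<\lambda$, some descendant of $o$ is a coincidence. Inflating it, we find that the tilings share patches of length comparable
to $\lambda^{ln}$ at distance $O(\lambda^{ln})$ from the origin.

By \eqref{eq:g}, the $i$-th tile of the first tiling starts at $i+g(\sigma^ix)$ plus a constant, and likewise for the second. As
$\delta<1/2$, the two enumerations of tiles differ by the same integer on all shared patches of at least $2R+1$ tiles. We may assume
that this integer is zero. Then $(x,x')$ is porous and $x\neq x'$. A reappearance of a large part of the pair includes such a shared
patch, so it shifts both enumerations equally. Hence $(x,x')$ is recurrent, contradicting Lemma~\ref{lem:pair}. So $\rho=1$, and
Theorem~\ref{thm:main} gives $\ac(X)=1$.
\end{proof}

\subsection{Sparse sets and nullness}

It remains to prove the converse, in a stronger form.

\begin{prop}\label{prop:null}
If $\ac(X)=1$, then $\#\{x|_T:x\in X\}$ is bounded by a polynomial in $\#T$ for finite $T\subseteq\Z$. In particular, $X$ is null.
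\end{prop}
\begin{proof}
Passing to a power, assume $\sub(y)=y$. By Theorem~\ref{thm:main}, $\sub$ is almost uniform and $\rho=1$. Call $B\subseteq\Z$
\emph{sparse} if there are $J\in\N$ and a finite $\Xi\subseteq\Q(\lambda)$ such that
\begin{equation}\label{eq:sparse}
 \tau_i=\xi_1\lambda^{n_1}+\cdots+\xi_J\lambda^{n_J}\quad\text{with }\xi_l\in\Xi,\ n_l\geq0
\end{equation}
for each $i\in B$. The numbers $\tau_{i-j}-\tau_i+\tau_j$ are bounded and lie in $\pm\Lambda\pm\Lambda\pm\Lambda$, so there are
finitely many of them. Hence $B-B$ is sparse whenever $B$ is.

\emph{Step 1: there is a sparse set $B$ such that for each $i\in\Z$ and each finite non-empty $T$, some $i'\in B-T$ satisfies
$y_{i'+j}=y_{i+j}$ for all $j\in T$.}

Let $U_0=\Z$. For $n\geq1$, let $U_n$ be the set of $m$ such that $y$ and $\sigma^my$ agree on at least $\lambda^n$ consecutive
positions. The \emph{depth} of $i$ is the supremum of all $n$ such that $y_{i+m}\neq y_i$ for some $m\in U_n$. We construct a sparse
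$B$ with the following property: if $i$ has depth at least $n$, then $\sigma^iy$ agrees on $[-\lambda^{n+1},\lambda^{n+1}]$ with
$\sigma^{i^*}y$ for some $i^*\in B$.

This suffices. If the depths of all $i+j$, $j\in T$, are finite, apply the property to a point $i+j$ of maximal depth $n$. It gives
$i'\in B-j$ with $i'-i\in U_{n+1}$, and this shift changes none of the letters on $i+T$. If some $i+j$ has infinite depth, apply the
property to it with $n$ large.

For the construction, consider the directed multigraph of all discrepancies which are types of $\pm\ell(w)$-overlaps of $y$, for any
return word $w$, with one edge for each child. Up to exchanging the two tiles, its vertices lie in $\bigcup_w\mc O_w$. So it is finite.
As $\rho=1$ for every $w$, its number of paths grows polynomially. Each strongly connected component is thus a cycle or a single vertex,
and every path consists of boundedly many single edges and repeated cycles.

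Bounded values of $n$ are covered by putting finitely many integers into $B$. Let $n$ be large and $y_{i+m}\neq y_i$ with $m\in U_n$.
Then $y$ and $\sigma^my$ have a common $n'$-block, where $n-n'$ is a constant. The corresponding two blocks in the tiling of $y$ differ by
a translation $t=\pm\lambda^{n'}\ell(w)$ with $w$ a return word, and $|t-m|<\delta$ by \eqref{eq:g}. Lemma~\ref{lem:transfer} gives a
$t$-unmatched $i_1$ with $|i-i_1|\leq R$. The ancestors of a $t$-overlap with first tile $i_1$ form a path of length $n'$ in our graph. Hence
\[
 \tau_{i_1}=\lambda^{n'}\tau_k+\sum_{l<n'}\lambda^l\ell(P_l)
\]
for some $k$, where the prefixes $P_l$ are read off the edges of the path. Summing a geometric series for each repeated cycle brings the
last sum into the form \eqref{eq:sparse}, with fixed $J$ and $\Xi$. The window of radius $\lambda^{n+1}$ around $i$ lies within the image
of $y_{[k-C,k+C]}$ under $\sub^{n'}$. Replace $k$ by the centre of an occurrence of this word taken from a fixed finite set. This moves $i$
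to an integer $i^*$ with the same window, and all these $i^*$ form a sparse set.

\emph{Step 2: for $T\subseteq B-B$ with $\#T=k$, the number of patterns $(y_{i+j})_{j\in T}$ with $i\in B$ is $O(k^J)$.}

Here we choose $J$ and $\Xi\ni0$ to work for both $B$ and $B-B$, and we fix representations \eqref{eq:sparse}. Let $\Xi'$ consist of the
sums of $2J$ elements of $\Xi$. For a large constant $R'$, put
\[
 \Pi(t)=\{(y_l,\tau_l-t):|\tau_l-t|\leq R'\}.
\]
This patch takes finitely many values for $t\in\Lambda_{\Xi'}$. Since $\sub(y)=y$ and $R'$ is large, $\Pi(\lambda t+\xi)$ is determined by
$\Pi(t)$ and $\xi\in\Xi'$. So a finite automaton computes $\Pi(\sum_n\xi_n\lambda^n)$ from the digits $\xi_n$. Consequently, there is
$L\geq1$ such that the result is unchanged when a run of at least $L$ zero digits is lengthened by $L$.

The letter $y_{i+j}$ is determined by $j$, $\Pi(\tau_i)$ and $\Pi(\tau_i+\tau_j)$. Indeed, by \eqref{eq:g},
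\[
 l-i-j=(\tau_l-\tau_i-\tau_j)-g(\sigma^ly)+g(\sigma^iy)+g(\sigma^jy)-g(y).
\]
For large $R'$, these data determine the right-hand side up to $1/4$ for all tiles $l$ near $\tau_i+\tau_j$. So they identify the tile $l=i+j$.

Let $E$ consist of $0$ and the exponents in the representations of the $\tau_j$, $j\in T$. For $i\in B$, record $\Pi(\tau_i)$, the coefficients
$\xi_l$, the residues of the exponents $n_l$ modulo $L$, and the truth values of all inequalities $n_l-n_{l'}\leq c$ and $n_l-e\leq c$ with
$e\in E$ and $|c|\leq L+1$. Each exponent is located among $O(k)$ thresholds, so there are $O(k^J)$ records. For two integers $i$ with the same
record and any $j\in T$, the digit strings of $\tau_i+\tau_j$ differ only in runs of at least $L$ zeros, whose lengths agree modulo $L$. Hence the
record determines the pattern.

\emph{Step 3: general sets $T$.} Let $\#T=k$. By minimality and Step~1, every pattern on $T$ has the form $(y_{i+j-j_0})_{j\in T}$ with $i\in B$
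and $j_0\in T$. Fix $j_0$, and choose a finite $B_0\subseteq B$ which realizes all such patterns. Apply Step~1 again, with $B_0$ in place of $T$.
It replaces each $j-j_0$ by some $j'\in B-B$ such that $y_{i+j'}=y_{i+j-j_0}$ for all $i\in B_0$. By Step~2, there are $O(k^J)$ patterns for each
$j_0$, and so $O(k^{J+1})$ in total.
\end{proof}

\end{document}
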